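# Exact two-fluid solution for normal flow past a pinned vortex

Claude

*Autonomous unpublished manuscript*

## Abstract

Thouless, Geller, Vinen, Fortin and Rhee calculated the transverse force that a flowing normal component exerts on a vortex pinned to a thick isothermal wire. They worked to first order in the circulation, with uniform coefficients and no second viscosity. We solve the linearized two-fluid equations with uniform coefficients exactly, for any circulation, radius, thermal contact and second viscosity. For a very thin core the result is a closed expression in digamma functions, and it is the same for every passive core. The transverse force is then less than 3/7 of the Iordanskii value, and this bound is sharp. For a wire of large radius $r_0$ we also remove the assumption of uniform coefficients, and find an additional transverse force of order $r_0^{-2}$. The previously known term falls off as $r_0^{-3}$ when the wire has finite thermal conductivity, so the new term dominates. For a normal fluid of phonons it has the opposite sign.

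## I. Introduction

Thouless, Ao and Niu [1] argued that the only transverse force on a vortex is the superfluid Magnus force. Scattering theory [2–4] gives in addition the Iordanskii force $-\rho_n\kappa_s\hat{\mathbf z}\times\mathbf u$, where $\kappa_s$ is the superfluid circulation and $\mathbf u$ is the normal velocity near the core. The two views were largely reconciled by Thouless, Geller, Vinen, Fortin and Rhee (TGVFR) [5] and by Sonin [6]. Viscous dragging of the normal fluid [7] divides any transverse force by the square of a large logarithm, and the remainder appears at large distances as a circulation of the normal fluid.

TGVFR also showed that hydrodynamics alone produces a transverse force. For normal flow $U\hat{\mathbf x}$ past a wire of radius $r_0$ they obtained

$$
F_y\simeq-\frac{\rho_n\kappa_sU}{\ln^2(R_c/r_0)}\,\frac{4\eta\kappa}{S^2Tr_0^2}. \tag{1.1}
$$

Here $\eta$ is the viscosity, $\kappa$ the thermal conductivity, $S$ the entropy density and $R_c$ the Oseen length. The formula is of first order in $\rho_n\kappa_s/\eta$, and it assumes that $r_0$ is much larger than a thermal length $L$. It also assumes an isothermal wall, no second viscosity, and uniform densities and transport coefficients. TGVFR studied other radii and couplings numerically, and discussed thin cores qualitatively.

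An earlier hydrodynamic treatment of mutual friction is due to Mathieu and Simon [8], whose work we know through the accounts in Refs. [9,10]. Carter, Langlois and Prix [11] and Sourie and Chamel [10] expressed the force through circulations far from the vortex. These circulations must still be found by solving the inner problem, as Sonin has stressed [9]. We know of no analytic solution of the TGVFR problem beyond Eq. (1.1).

In Sec. II we state the equations. In Sec. III we show that the linearized equations for the normal velocity and temperature form a closed system. With uniform coefficients this system reduces to one hypergeometric equation, which we solve.

In Sec. IV we impose boundary conditions and obtain the exact linear response for any radius. We also derive a sum rule that remains valid with nonuniform coefficients. For a thick wire it replaces Eq. (1.1) by

$$
F_y\simeq-\frac{\rho_n\kappa_sU}{\ln^2(R_c/r_0)}\left[\frac{4\eta\kappa}{S^2Tr_0^2}\,\frac{1}{1+\epsilon r_0/L}-\frac{5\chi}{12}\Big(\frac{\kappa_s}{2\pi r_0}\Big)^2\right] \tag{1.2}
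$$

at any fixed circulation and second viscosity. The parameter $\epsilon$ is 0 for an isothermal wall and 1 for an insulating one, and $\chi$ measures the change of $\rho_n/S$ with the squared speed of the circulating superfluid. Details are given in Appendix A.

In Sec. V we treat thin cores. We obtain the response in closed form and prove that

$$
0<-F_y<\tfrac37\,\rho_n\kappa_sU . \tag{1.3}
$$

Appendix B proves that this limit does not depend on the structure of the core. Appendix C gives an explicit formula for weak circulation and any radius, which provides a check on both limits.

## II. Two-fluid equations and the equilibrium vortex

Let $\mathbf v$ and $\mathbf u$ be the superfluid and normal velocities. The steady Landau–Khalatnikov equations [12] are

$$
\nabla\cdot\mathbf j=0,\qquad \mathbf j=\rho_s\mathbf v+\rho_n\mathbf u, \tag{2.1}
$$

$$
\nabla_k(\rho_sv_iv_k+\rho_nu_iu_k)+\nabla_ip=\nabla_k\tau_{ik},\qquad \mu+\tfrac12v^2=\mu_0+\varphi, \tag{2.2}
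$$

$$
\nabla\cdot(S\mathbf u-\kappa\nabla T/T)=\text{terms quadratic in }\mathbf u\text{ and }\nabla T, \tag{2.3}
$$

$$
dp=S\,dT+\rho\,d\mu+\tfrac12\rho_n\,d(\mathbf u-\mathbf v)^2 . \tag{2.4}
$$

The viscous terms are

$$
\tau_{ik}=\eta(\nabla_iu_k+\nabla_ku_i)+\delta_{ik}\big[(\zeta_2-\tfrac23\eta)\nabla\cdot\mathbf u-\zeta_1\nabla\cdot(\rho\mathbf u)\big],
$$

$$
\varphi=\zeta_1\nabla\cdot\mathbf u-\zeta_3\nabla\cdot(\rho\mathbf u).
$$

We have used the Onsager relation $\zeta_4=\zeta_1$. The second law requires $\zeta_2,\zeta_3\ge0$ and $\zeta_1^2\le\zeta_2\zeta_3$.

The pressure can be eliminated exactly. With $\mathbf q=\rho_n(\mathbf u-\mathbf v)$, the convective momentum flux is $v_ij_k+q_iu_k$. Equation (2.1) and $\operatorname{curl}\mathbf v=0$ give $\nabla_k(v_ij_k)=\rho\nabla_i(v^2/2)+q_k\nabla_iv_k$. Equations (2.2) and (2.4) then give

$$
S\nabla_iT+q_k\nabla_iu_k+\nabla_k(q_iu_k)=f_i\equiv\nabla_k\tau_{ik}-\rho\nabla_i\varphi . \tag{2.5}
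$$

The equilibrium vortex has

$$
\mathbf u=0,\qquad \mathbf v=\mathbf V=\frac{\kappa_s}{2\pi r}\hat{\boldsymbol\theta},\qquad T=\text{const},\qquad \mu=\mu_0-\tfrac12V^2,
$$

where we take $\kappa_s>0$. Every density and transport coefficient is then a function of $V^2$, which we assume to be analytic at $V=0$. We define $\chi$ by

$$
\rho_n/S=(\rho_n/S)_\infty\,[1+\chi V^2+O(V^4)]. \tag{2.6}
$$

From the bulk values of the coefficients we form

$$
\beta=\frac{\rho_n\kappa_s}{2\pi\eta},\qquad b=\frac43+\frac{\zeta_2-2\rho\zeta_1+\rho^2\zeta_3}{\eta}\ge\frac43,\qquad L^2=\frac{b\eta\kappa}{S^2T},\qquad \nu=\frac{\beta}{4\sqrt b}. \tag{2.7}
$$

The case studied by TGVFR is $b=4/3$, and their coupling constant is $\alpha=3\beta/4$.

## III. Linearized equations and their exact solution

Each term of Eqs. (2.3) and (2.5) contains $\mathbf u$ or $\nabla T$. To linear order we may therefore give all other factors their equilibrium values. Using $\operatorname{curl}\mathbf V=0$, we get

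$$
S\nabla\delta T=\mathbf f+\rho_n\nabla(\mathbf V\cdot\mathbf u)+\mathbf V\,\nabla\cdot(\rho_n\mathbf u), \tag{3.1}
$$

$$
T\,\nabla\cdot(S\mathbf u)=\nabla\cdot(\kappa\nabla\delta T). \tag{3.2}
$$

These equations close by themselves. The perturbations of $\mathbf v$, $\rho_s$, $\rho_n$ and $S$ have dropped out without approximation, and only the equilibrium profiles of the coefficients remain.

We now measure lengths in units of $L$ and put $a=r_0/L$ and $\vartheta=r\,d/dr$. Solutions with the symmetry of uniform flow are the real parts of

$$
\mathbf u=(A\hat{\mathbf r}+iB\hat{\boldsymbol\theta})e^{i\theta},\qquad \delta T=(\eta/SL)_\infty\,Pe^{i\theta}.
$$

The average of $u_x-iu_y$ round a circle is $(A+B)/2$. The divergence and curl of $\mathbf u$ are $De^{i\theta}/r$ and $i\Omega e^{i\theta}/r$, where

$$
D=(\vartheta+1)A-B,\qquad \Omega=(\vartheta+1)B-A. \tag{3.3}
$$

For the rest of this section we take the coefficients to be uniform, as TGVFR did. Then $\mathbf f=\eta[b\nabla(\nabla\cdot\mathbf u)+\hat{\mathbf z}\times\nabla\operatorname{curl}\mathbf u]$. With

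$$
H=bD-rP+i\beta B, \tag{3.4}
$$

the two components of Eq. (3.1) become

$$
(\vartheta-1)H+\Omega=0,\qquad (\vartheta-1)\Omega+H=i\beta D, \tag{3.5}
$$

and Eq. (3.2) becomes

$$
(\vartheta^2-1)P=b\,rD. \tag{3.6}
$$

This system is of sixth order, and it can be solved with a single potential $\Phi(r)$. Put

$$
A=\Big[1-\vartheta+\frac i\beta\vartheta(\vartheta+1)(\vartheta-2)\Big]\Phi,\qquad
B=\Big[1-\vartheta^2+\frac i\beta\vartheta(\vartheta-2)\Big]\Phi,\qquad
rP=\frac i\beta Q(\vartheta)\Phi, \tag{3.7}
$$

where

$$
Q(\vartheta)=b\,\vartheta^2(\vartheta^2-4)+2i\beta\vartheta^2+\beta^2(1-\vartheta^2). \tag{3.8}
$$

Substitution gives

$$
D=\frac i\beta\vartheta^2(\vartheta^2-4)\Phi,\qquad H=\vartheta(\vartheta+2)\Phi,\qquad \Omega=(1-\vartheta)H,
$$

so Eqs. (3.5) hold identically. Equation (3.6) becomes

$$
\vartheta(\vartheta-2)\,Q(\vartheta)\Phi=b\,r^2\vartheta^2(\vartheta^2-4)\Phi . \tag{3.9}
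$$

The polynomial $Q$ has no real zero. If $A$, $B$ and $P$ all vanish, then $\vartheta(\vartheta+2)\Phi=Q(\vartheta)\Phi=0$, and hence $\Phi=0$. The six solutions of Eq. (3.9) therefore give all solutions of the system.

Write $Q(2n)=16b(n^2-n_1^2)(n^2-n_2^2)$. For $b=4/3$, the equation $Q(2n)=0$ is the indicial equation found by TGVFR. Neither $n_j^2$ is real, so we can choose $\operatorname{Re}n_j>0$. Then

$$
n_1n_2=\nu,\qquad n_1^2+n_2^2=1+4\nu^2-\frac{i\beta}{2b}. \tag{3.10}
$$

It follows that $(1-4|n_1|^2)(1-4|n_2|^2)<0$, and we label the roots so that $|n_1|<\frac12<|n_2|$. Their phases are opposite, so $\operatorname{Re}n_1<\operatorname{Re}n_2$.

Equation (3.9) is of generalized hypergeometric type, and the standard Mellin–Barnes method [13] applies. Define

$$
g(s)=\Gamma(s)\Gamma(s-1)\prod_{j=1,2}\Gamma(n_j-s)\Gamma(-n_j-s),
$$

$$
\Phi[w]=\frac1{2\pi i}\int w(s)\,g(s)\Big(\frac r2\Big)^{2s}ds, \tag{3.11}
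$$

where $w$ is any linear combination of $1$, $\sin2\pi s$ and $\sin^2\pi s$. The contour runs upward from $-i\infty$ to $i\infty$. It has the poles $0,-1,\dots$ on its left, and the poles $1$ and $\pm n_j+k$, $k=0,1,\dots$, on its right. The integrand decays at least like a power times $e^{-\pi|\operatorname{Im}s|}$, so we may differentiate under the integral.

To verify the solution, use $Q(2s+2)g(s+1)=16b\,s(s-1)g(s)$. The difference of the two sides of Eq. (3.9) is then the integral of $Y(s)-Y(s+1)$, where

$$
Y(s)=4s(s-1)Q(2s)\,w(s)g(s)(r/2)^{2s}.
$$

The only poles of $g$ that can lie between the contour and its unit translate are $1$ and $\pm n_j$. The factor $(s-1)Q(2s)$ removes them, so the integral vanishes.

We call a solution *admissible* if $\mathbf u$ grows at most logarithmically. This excludes $\Phi=r^2$ and an exponentially growing solution. The four that remain are as follows.

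1. The constant $\Phi_0=1$ gives uniform flow.

2. The function $\Phi_d$ is $\Phi[\sin2\pi s]$ minus its limit at infinity. The simple pole at $s=-1$ shows that it falls off as $r^{-2}$, so it is the dipole.

3. The function $\Phi_e=\Phi[\sin^2\pi s]$ is a multiple of the Meijer function $G^{4,0}_{2,4}(r^2/4\,|\,1,2;\pm n_1,\pm n_2)$. It falls off as $r^{-7/2}e^{-r}$ [13], and describes a thermal boundary layer.

4. The choice $w=-(\nu/2\pi^2)\sin\pi(n_1+s)\sin\pi(n_2+s)$ removes the poles at $-n_j+k$ and gives

$$
\Phi_*=-\frac{\nu}{4\pi i}\int\Gamma(s)\Gamma(s-1)\prod_{j=1,2}\frac{\Gamma(n_j-s)}{\Gamma(1+n_j+s)}\Big(\frac r2\Big)^{2s}ds . \tag{3.12}
$$

At large $r$ the double pole at $s=0$ gives

$$
\Phi_*=\ln\frac r2+\frac12-\gamma-\sum_j\Big[\psi(n_j)+\frac1{2n_j}\Big]+O(r^{-2}\ln r), \tag{3.13}
$$

where $\psi$ is the digamma function and $\gamma$ is Euler's constant.

At small $r$ we move the contour to the right. The first pole is at $n_1$, so $A$, $B$, $H$ and $\Omega$ are $O(r^{2\operatorname{Re}n_1})$. In the integral for $rP$, the factor $Q(2s)$ removes the poles at $n_1$ and $n_2$, so $P$ and $\vartheta P$ are $O(r)$. Thus $\Phi_*$ describes a normal flow that comes to rest on the axis, although no obstacle has been put there.

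## IV. Boundary conditions and the force on a wire

We first relate the force to the distant flow. This step does not need uniform coefficients, since their variations fall off as $r^{-2}$.

At large distances an admissible solution tends to a Stokes flow,

$$
A\to C(\ln r+\xi-\tfrac12),\qquad B\to C(\ln r+\xi+\tfrac12), \tag{4.1}
$$

with Stokes pressure $S\delta T-\rho_n\mathbf V\cdot\mathbf u\to-2\eta Ce^{i\theta}/r$. The complex number $\xi$ contains all that is needed about the inner region.

The superfluid perturbation obeys $\nabla\cdot(\rho_s\delta\mathbf v)=-\nabla\cdot(\rho_n\mathbf u)-\mathbf V\cdot\nabla\delta\rho_s$. The right side is $O(r^{-3}\ln r)$, so $\delta\mathbf v$ tends to a constant $\mathbf v_\infty$. By Eqs. (2.2) and (2.4),

$$
\delta p=(S\delta T-\rho_n\mathbf V\cdot\mathbf u)-\rho_s\mathbf V\cdot\delta\mathbf v+\rho\varphi .
$$

The momentum flux through a large circle therefore splits into two parts. The terms in $\delta\mathbf v$ give the Magnus force $-\rho_s\kappa_s\hat{\mathbf z}\times\mathbf v_\infty$. The Stokes flow has radial traction $4\eta Ce^{i\theta}/r$ and no tangential traction. It gives the force per unit length due to the normal fluid,

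$$
F_x-iF_y=4\pi\eta C. \tag{4.2}
$$

To relate $C$ to $U$ we use the Oseen approximation as in Refs. [5,14], with $U$ and $v_\infty$ small and of the same order. In the overlap region, the Oseen solution given in Ref. [5] has mean velocity $U+C\ln(rL/R_c)-\bar C/2$, where $R_c=4e^{-\gamma}\eta/\rho_nU$. Comparison with Eq. (4.1) gives $U=CZ+\bar C/2$, with $Z=\ln(R_c/L)+\xi$. Hence

$$
F_x=4\pi\eta U\,\frac{\operatorname{Re}Z-\frac12}{|Z|^2-\frac14},\qquad
F_y=4\pi\eta U\,\frac{\operatorname{Im}\xi}{|Z|^2-\frac14}. \tag{4.3}
$$

From now on we set $C=1$ and calculate $\xi$.

On a wire we impose $\mathbf u=0$ and $\kappa\,\partial_r\delta T=G\,\delta T$. For a wire of conductivity $\kappa_w$ with Kapitza resistance $R_K$, the conductance is given by $1/G=R_K+r_0/\kappa_w$. The conditions at $r=a$ are then

$$
A=B=0,\qquad (1-\epsilon\vartheta)(rP)=0,\qquad \epsilon=\frac1{1+Gr_0/\kappa}. \tag{4.4}
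$$

For uniform coefficients, Eqs. (3.7) and (3.13) show that $\Phi_*$ has $C=1$ and $\xi=\xi_*$, where

$$
\xi_*=-\gamma-\ln2-\frac{2i}\beta-\sum_{j=1,2}\Big[\psi(n_j)+\frac1{2n_j}\Big]. \tag{4.5}
$$

Let $\mathbf b_0,\mathbf b_d,\mathbf b_e,\mathbf b_*$ be the values at $r=a$ of the vector $\big(A,\,B,\,(1-\epsilon\vartheta)(rP)\big)$ for the four admissible solutions. Thus $\mathbf b_0=(1,1,i\beta)$, and the others are the integrals (3.11) with the polynomials of Eq. (3.7) inserted. Adding a constant to $\Phi$ adds the same constant to $\xi$. Cramer's rule then gives

$$
\xi=\xi_*-\frac{\det(\mathbf b_*,\mathbf b_d,\mathbf b_e)}{\det(\mathbf b_0,\mathbf b_d,\mathbf b_e)} . \tag{4.6}
$$

Appendix B shows that the denominator never vanishes. Equation (4.6) is the exact solution for all $\beta>0$, $b\ge4/3$, $a>0$ and $0\le\epsilon\le1$.

We now allow the coefficients to vary, and derive a sum rule of the same kind as the Lorentz reciprocal theorem [15]. For the complex fields define

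$$
J_k=\bar u_i\tau_{ik}+(\rho_n\mathbf V\cdot\mathbf u-\rho\varphi-S\delta T)\,\bar u_k+\frac\kappa T\,\delta T\,\nabla_k\overline{\delta T}. \tag{4.7}
$$

The mechanical and thermal power flowing inward through a circle is $\pi r\operatorname{Re}J_r$. Multiplying Eq. (3.1) by $\bar{\mathbf u}$ and using Eq. (3.2), we obtain

$$
\nabla\cdot\mathbf J=\mathcal R-2i\operatorname{Im}\big[(\mathbf V\cdot\bar{\mathbf u})\,\nabla\cdot(\rho_n\mathbf u)\big].
$$

The dissipation $\mathcal R=\tau_{ik}\nabla_k\bar u_i-\varphi\nabla\cdot(\rho\bar{\mathbf u})+\kappa|\nabla\delta T|^2/T$ is real because $\zeta_4=\zeta_1$. On the wire $J_r$ is real, and at infinity $rJ_r\to4\eta\bar A$. Writing $\nabla\cdot(\rho_n\mathbf u)=Ne^{i\theta}/r$ and integrating the imaginary part, we find

$$
\operatorname{Im}\xi=-\frac{\kappa_s}{4\pi\eta}\operatorname{Re}\int_a^\infty\bar BN\,\frac{dr}r . \tag{4.8}
$$

The transverse force is therefore due to conversion between normal fluid and superfluid within the circulating flow. There are two sources of this conversion:

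$$
\nabla\cdot(\rho_n\mathbf u)=\frac{\rho_n}{ST}\nabla\cdot(\kappa\nabla\delta T)+S\,\mathbf u\cdot\nabla\frac{\rho_n}S . \tag{4.9}
$$

The first is heat conduction, which is responsible for Eq. (1.1). The second vanishes when the coefficients are uniform. Carter, Langlois and Prix [11] noted that a varying $\rho_n/S$ makes the momentum per unit entropy rotational, but did not calculate the resulting force.

In Appendix A we evaluate Eq. (4.8) for large $a$, with the circulation and material constants fixed. Uniformly in $\epsilon$, we find $\operatorname{Re}\xi=-\ln a+O(1/a)$ and

$$
\operatorname{Im}\xi=-\frac{2\beta}{b\,a^2(1+\epsilon a)}+\frac5{24}\beta\chi V_0^2+O\Big(\frac1{a^3(1+\epsilon a)}\Big), \tag{4.10}
$$

where $V_0=\kappa_s/2\pi r_0$. Substitution in Eq. (4.3) gives Eq. (1.2).

For $\epsilon=\chi=0$ we recover Eq. (1.1). Within the TGVFR model, that formula thus holds at any circulation and second viscosity. However, the term in $\chi$ is of the same order in $r_0$.

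Moreover, a wire of finite conductivity has $\epsilon\ge\kappa/(\kappa+\kappa_w)$, so the first term is really of order $r_0^{-3}$. For $\chi\neq0$ the second term therefore determines the transverse force on any sufficiently thick wire. It depends on the transport coefficients only through $R_c$.

For phonons of speed $c$, the pressure of the excitations is proportional to $T^4c^{-3}[1-(\mathbf u-\mathbf v)^2/c^2]^{-2}$. Equation (2.4) then gives $\rho_n/S=T/[c^2-(\mathbf u-\mathbf v)^2]$. Near the vortex the density changes by $\delta\rho/\rho=-V^2/2c^2$, so

$$
\chi=\frac1{c^2}\Big(1+\frac{\partial\ln c}{\partial\ln\rho}\Big). \tag{4.11}
$$

This is positive in helium and in a dilute Bose gas. The force on a sufficiently thick wire is then opposite in direction to Eq. (1.1).

## V. Thin cores and the Iordanskii force

Suppose that the coefficients are uniform outside a radius $r_0\ll L$, and that the region inside is any axially symmetric core at rest. The core may allow slip, conduct heat, or exert a transverse force of its own. We require only that it be *passive*, meaning that $\operatorname{Re}J_r\ge0$ at $r=a$. This is the second law for a core with no source of energy. In Appendix B we prove that

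$$
|\xi-\xi_*|\le K\,a^{4\operatorname{Re}n_1}\qquad(a\le1), \tag{5.1}
$$

where $K$ depends only on $\beta$ and $b$.

Equation (4.5) is therefore the response of every passive core in the limit $a\to0$. A thin obstacle without circulation would have $\operatorname{Re}\xi\to\infty$ and would feel no force. With circulation, both the drag and the transverse force have nonzero limits.

To bound these forces we use Binet's formula [16]. After an integration by parts it reads

$$
\psi(n)+\frac1{2n}=\ln n-\frac\pi2\int_0^\infty\frac{\ln(1+t^2/n^2)}{\sinh^2\pi t}\,dt,\qquad \operatorname{Re}n>0. \tag{5.2}
$$

Since $\prod_j(1+t^2/n_j^2)=Q(2it)/\beta^2$, Eq. (4.5) becomes

$$
\xi_*=-\gamma-\ln2\nu-\frac{2i}\beta+\frac\pi2\int_0^\infty\frac{dt}{\sinh^2\pi t}\,\ln\Big[1+4t^2+\frac{t^2(1+t^2)}{\nu^2}-\frac{8it^2}\beta\Big]. \tag{5.3}
$$

Write $\operatorname{Im}\xi_*=-2M/\beta$. By Eqs. (4.1) and (4.2), a pure Iordanskii force at the core would correspond to $M=1$.

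The expression in square brackets has a negative phase, so $M>1$. The magnitude of this phase is less than $(8t^2/\beta)/(1+4t^2)$. Hence

$$
M-1<2\pi\int_0^\infty\frac{t^2\,dt}{(1+4t^2)\sinh^2\pi t}=\frac{\pi^2}8-1,
$$

where the integral follows from the derivative of Eq. (5.2) at $n=\frac12$. The magnitude of the phase is also less than $(8t^2/\beta)/(1+t^2/\nu^2)$. With $\sinh\pi t>\pi t$ this gives $M-1<\nu$. We thus have

$$
1<M<\min\big(\pi^2/8,\;1+\nu\big). \tag{5.4}
$$

The values $1$ and $\pi^2/8$ are approached as $\beta\to0$ and $\beta\to\infty$ respectively, the latter by dominated convergence.

The imaginary part of the response is therefore always within 24% of the Iordanskii value. The force itself is considerably smaller than the Iordanskii force, because $\xi_*$ also has a real part. The modulus of the expression in square brackets exceeds $1+t^2/\nu^2$. Using Eq. (5.2) at $n=\nu$, together with $\psi(1+\nu)<\ln(1+\nu)$, we get

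$$
\operatorname{Re}\xi_*>\frac1{2\nu}-\gamma-\ln[2(1+\nu)].
$$

Now suppose that $R_c\ge6(1+\nu)L$, which holds at small $U$. Since $\ln3-\gamma>\frac12$, we have $\operatorname{Re}Z>1/2\nu+\frac12$. Therefore

$$
(\operatorname{Re}Z)^2-\frac14>\frac{1+2\nu}{4\nu^2}>\frac{4bM}{\beta^2},
$$

and so $|Z|^2-\frac14>4M(b+M)/\beta^2$. Equation (4.3) now gives

$$
0<\frac{-F_y}{\rho_n\kappa_sU}<\frac1{b+M}<\frac1{1+b}\le\frac37 . \tag{5.5}
$$

This bound is sharp. As $\beta\to0$ we have $n_1\simeq\nu$ and $n_2\to1$, so $\xi_*\simeq2(\sqrt b-i)/\beta$. At fixed $R_c/L$ this gives

$$
F_x\simeq\frac{\sqrt b}{1+b}\,\rho_n\kappa_sU,\qquad F_y\simeq-\frac1{1+b}\,\rho_n\kappa_sU . \tag{5.6}
$$

Without second viscosity the two coefficients are $2\sqrt3/7$ and $-3/7$.

The drag in Eq. (5.6) is proportional to the magnitude of the circulation, so it cannot be obtained at any finite order in $\beta$. For weak circulation the thin limit is approached slowly, since the exponent in Eq. (5.1) is then about $\beta/\sqrt b$.

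In the opposite limit $\beta\to\infty$, Eqs. (5.2) and (5.3) give $\operatorname{Re}\xi_*\simeq-\ln(e\nu)$. The circulation then excludes the normal fluid as a solid cylinder of radius $e\nu L$ would.

## VI. Discussion

We have solved the linear problem posed by TGVFR for all values of its parameters. The solution determines the constant $\xi$, which supplies the local friction coefficients needed in the theory of viscous dragging [6,7,9]. As $U\to0$ the transverse force still behaves as $U/\ln^2U$, and it is accompanied by the normal circulation $-F_y/\rho_nU$ derived in Refs. [5,6].

The coefficient of this law is changed at both extremes of core size. For a thin core it is given by Eq. (4.5), whatever the core is made of. For a thick wire of finite conductivity it is controlled by the variation of $\rho_n/S$, and its sign can be reversed.

These results have three limitations.

- The formulas for $\xi$ concern the linear inner problem. Their conversion to a force at given $U$, including the bound (5.5), uses the Oseen approximation, as the earlier work does.
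- We have kept to the Landau–Khalatnikov equations. Slip, higher gradient terms and kinetic coefficients made anisotropic by the counterflow could give further contributions to Eq. (1.2).
- The thin limit describes a real fluid only if $L$ is much longer than both the mean free path and the radius within which the densities vary. In helium II, where $L$ is comparable with the mean free path, Sec. V is a statement about the hydrodynamic model and does not replace kinetic theory.

## Appendix A: The thick wire

We use Eqs. (3.1) and (3.2) with variable coefficients. Their radial form has an irregular singular point at infinity, and its formal solutions there are asymptotic expansions of true solutions [17]. As in Sec. III, three admissible solutions are algebraic and one decays exponentially. Define $\Sigma$ by $\nabla\cdot(S\mathbf u)=S\Sigma e^{i\theta}/r$. In the error terms below we suppress powers of $\ln(r/a)$, which do not affect the integrals.

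For the algebraic part put $r=ax$. The equations then contain $a$ only through $a^{-2}$, and at lowest order they are the Stokes equations. Up to errors $O(r^{-2})$,

$$
A=\ln x-\tfrac12+c_1+\frac{c_2}{2x^2},\qquad B=\ln x+\tfrac12+c_1-\frac{c_2}{2x^2},\qquad \Omega=2,\qquad rP=-2+i\beta B, \tag{A1}
$$

and $\xi=c_1-\ln a$. Equation (3.2) then gives

$$
\Sigma=\frac{\vartheta(\vartheta-2)(rP)}{br^2}+O(r^{-4})=-\frac{2i\beta}{br^2}\Big(1+\frac{2c_2}{x^2}\Big)+O(r^{-4}). \tag{A2}
$$

The exponential part follows at leading order from $\Phi_e\propto r^{-7/2}e^{-r}$ and Eq. (3.7). The variation of the coefficients affects only higher orders. With an amplitude $\lambda$, and with relative errors $O(1/a)$, this part has

$$
\Sigma\simeq\frac{rP}b\simeq-\frac{\vartheta(rP)}{br}\simeq\lambda\,x^{1/2}e^{-(r-a)} . \tag{A3}
$$

Its contributions to $A$, $B$ and $\Omega$ are smaller by at least a factor $1/r$.

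The conditions $A=B=0$ show that $c_1$ and $c_2-1$ are $O(|\lambda|/a+a^{-2})$. To the same accuracy, the algebraic part contributes $-2-2i\beta\epsilon$ to $(1-\epsilon\vartheta)(rP)$ at the wall. The exponential part contributes $b\lambda(1+\epsilon a)[1+O(1/a)]$. The thermal condition therefore gives

$$
\lambda=\frac{2(1+i\beta\epsilon)}{b(1+\epsilon a)}\,[1+O(1/a)]. \tag{A4}
$$

Thus $|\lambda|$ lies between a constant times $1/a$ and a constant. It follows that $\operatorname{Re}\xi=-\ln a+O(1/a)$. It also follows that $A$ and $B$ differ by $O(|\lambda|/a)$ from the real functions $\ln x\mp\frac12(1-x^{-2})$.

By Eqs. (2.6) and (4.9), $N=\rho_n(r)[\Sigma-2\chi V^2A+O(r^{-4})]$. There are three contributions to Eq. (4.8).

*The boundary layer.* Here $B(a)=0$ and $\vartheta B=\Omega+A-B=2+O((1+r-a)/a)$. Hence $B\simeq2(r-a)/a$, and Eq. (A3) gives

$$
\int\bar B\,\Sigma\,\frac{dr}r=\frac{2\lambda}{a^2}\,[1+O(1/a)].
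$$

*The algebraic part of $\Sigma$.* To leading order Eq. (A2) is imaginary and $B$ is real. The real part of this contribution is therefore $O(|\lambda|/a^3)$.

*The term in $\chi$.* With $t=\ln x$, and again with error $O(|\lambda|/a^3)$, this contributes

$$
-2\chi V_0^2\int_0^\infty e^{-2t}\Big[t^2-\tfrac14(1-e^{-2t})^2\Big]dt=-2\chi V_0^2\Big(\frac14-\frac1{24}\Big)=-\frac5{12}\chi V_0^2 .
$$

Adding the real parts and multiplying by $-\beta/2$ gives Eq. (4.10).

## Appendix B: Uniqueness and independence of the core

The argument is in the spirit of Weyl's limit point theory [17]. The coefficients are uniform for $r\ge a$. Equations (3.3)–(3.6) form a first order system in $\ln r$ for the vector $y=(A,B,H,\Omega,P,\vartheta P)$, and the matrix of this system is polynomial in $r$. Define

$$
E(y_1,y_2)=A_1H_2+B_1\Omega_2+P_2\,\vartheta P_1/b .
$$

Let $y_2$ be a solution, and let $y_1$ be a solution or the complex conjugate of one. Direct differentiation gives

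$$
\vartheta E=bD_1D_2+\Omega_1\Omega_2+\frac{P_1P_2+\vartheta P_1\,\vartheta P_2}b+i\beta(B_1D_2+B_2D_1). \tag{B1}
$$

Evaluating Eq. (4.7) gives $rJ_r/\eta=E(\bar y,y)-2|A-B|^2$. Every passive core, including a wire obeying Eq. (4.4), therefore has

$$
\operatorname{Re}E(\bar y,y)\ge0\quad\text{at }r=a. \tag{B2}
$$

Let $\Delta$ be an admissible solution with no logarithmic term. Then $E(\bar\Delta,\Delta)\to0$ at infinity, and Eq. (B1) gives

$$
-\operatorname{Re}E(\bar\Delta,\Delta)\big|_{r=a}\ge\int_a^{ea}\Big(b|D|^2+|\Omega|^2+\frac{|P|^2+|\vartheta P|^2}b\Big)\frac{dr}r . \tag{B3}
$$

For an arbitrary solution, the right side is a Hermitian form in the initial vector at $r=a$. Regarded as an integral over a unit interval of $\ln r$, this form depends continuously on $a\ge0$, including $a=0$.

The form is positive definite. If it vanishes, then $D=\Omega=P=0$ on the interval. Equation (3.5) gives $H=0$, Eq. (3.4) gives $B=0$ because $\beta\ne0$, and Eq. (3.3) gives $A=0$.

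A nonzero $\Delta$ therefore cannot satisfy Eq. (B2). This proves that the denominator in Eq. (4.6) is nonzero. By compactness there is also a constant $k>0$, depending only on $\beta$ and $b$, such that

$$
-\operatorname{Re}E(\bar\Delta,\Delta)\big|_{r=a}\ge k\,\|\Delta(a)\|^2\qquad(a\le1).
$$

Now let $y$ be an admissible solution with $C=1$ outside a passive core. Write $y=y_*+\Delta$, where $y_*$ is generated by $\Phi_*$. The form $E$ has bounded constant coefficients, so Eq. (B2) implies

$$
k\|\Delta\|^2\le k'\big(\|\Delta\|\,\|y_*\|+\|y_*\|^2\big)\quad\text{at }r=a .
$$

Hence $\|\Delta(a)\|\le k''\|y_*(a)\|$. By Sec. III this is $O(a^{2\operatorname{Re}n_1})$, since $2\operatorname{Re}n_1<1$.

Finally, the right side of Eq. (B1) is symmetric in the two solutions. The difference $E(\Delta,y_*)-E(y_*,\Delta)$ is therefore independent of $r$. At infinity it equals $4(\xi-\xi_*)$, and at $r=a$ it is $O(a^{4\operatorname{Re}n_1})$. This proves Eq. (5.1).

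## Appendix C: Weak circulation at any radius

For uniform coefficients and $\beta=0$, Eqs. (3.3)–(3.6) and (4.4) give $H=\Omega=2$, $D=\sigma rK_1(r)$ and

$$
B=\ln\frac ra+\frac{1+\sigma K_0}2-\frac{a^2(1+\sigma K_2)}{2r^2}+\frac{\sigma K_1(r)}r,\qquad \sigma=\frac2{ba(K_1+\epsilon aK_0)} .
$$

Modified Bessel functions written without an argument are evaluated at $a$. At this order $\xi=-\ln a+\sigma K_0/2$.

The first order correction follows from Eq. (4.8) with $N=\rho_nD$. Put $I=\int_a^\infty K_0(r)\,dr/r$. We need the integrals

$$
\int_a^\infty K_1(r)\ln\frac ra\,dr=I,\qquad
\int_a^\infty\frac{K_1(r)}{r^2}dr=\frac{K_1-aI}{2a},\qquad
\int_a^\infty\frac{K_1(r)^2}rdr=\frac{K_1^2-K_0^2}2 .
$$

Since $\operatorname{Im}\xi$ is odd in $\beta$, they give

$$
\operatorname{Im}\xi=-\frac{\beta\sigma}2\Big[I+\frac{K_0}2+\frac{\sigma K_1^2}2-\frac{(1+\sigma K_2)(aK_1-a^2I)}4\Big]+O(\beta^3). \tag{C1}
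$$

For large $a$ the bracket behaves as $2K_1/a$, and Eq. (C1) reproduces the first term of Eq. (4.10).

For small $a$ put $\ell=\ln(1/a)$. Then $\sigma\to2/b$ and $I\simeq\ell^2/2$, and the terms of order $a^{-2}$ cancel. We are left with

$$
\operatorname{Re}\xi\simeq\frac{1+b}b\,\ell,\qquad \operatorname{Im}\xi\simeq-\frac{\beta(1+b)}{2b^2}\,\ell^2 .
$$

As $a\to0$ at fixed $R_c/L$, Eq. (4.3) gives $F_y\to-\rho_n\kappa_sU/(1+b)$. This agrees with Eq. (5.6), which was obtained by taking the two limits in the opposite order.
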